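# Determinization of Integral Discounted-Sum Automata with Two Discount Factors is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Determinizability is decidable for discounted-sum automata with an integer discount factor $\lambda\ge 2$. It was recently shown to be decidable also for min-plus automata, which are the case $\lambda=1$.

We prove that the two results have no common extension. For every integer $\lambda\ge2$, determinizability is undecidable for complete automata with nine states in which one letter discounts by $\lambda$ and the other letters do not discount. If the factor may depend on the run, the problem is undecidable already for the minimum of two deterministic automata, with factors $\lambda$ and $\lambda^2$.

We also prove that uniform determinization of one-counter nets is undecidable. This settles the case left open by Almagor and Yeshurun.

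## 1 Introduction

A quantitative automaton assigns a number to each word, usually the least cost of a run on it. Such automata cannot always be determinized, and their deterministic fragments are much easier to analyse. This leads to the *determinization problem*: decide whether a given automaton has a deterministic equivalent.

The problem has been solved for two basic ways of adding up costs. In a *discounted-sum automaton*, the weight at position $i$ is divided by $\lambda^i$. For an integer $\lambda\ge2$, complete automata are always determinizable [10], and Almagor and Dafni proved that the problem is decidable for incomplete ones [5]. In a *min-plus automaton* nothing is discounted. There the problem was open for thirty years, until Almagor, Arbel and Sheinvald proved it decidable [1].

Both proofs characterize determinizability by the boundedness of certain *gaps* between runs, and then decide boundedness. The same approach is natural for two neighbouring models discussed in [5]: automata with several discount factors, and one-counter nets. We show that for both models no algorithm exists.

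1. **One discounting letter (Theorem 6).** Let one letter discount by an integer $\lambda\ge 2$, and let all other letters be undiscounted. Then determinizability is undecidable, although all runs on a word are discounted alike. This completes the classification of complete automata whose integer factors depend only on the letter (Corollary 7).
2. **Factors greater than 1 (Theorem 10).** For every rational $\lambda>1$, it is undecidable whether the minimum of a deterministic automaton with factor $\lambda$ and one with factor $\lambda^2$ is determinizable.
3. **One-counter nets (Theorem 12).** It is undecidable whether one deterministic net can match a given net for all initial counter values. This is the problem Uniform-Det of [6].

**Example.** Take a letter $a$ with factor 1, a letter $\#$ with factor 2, and states $b,h,t$ with initial weights $0,0,2$. On $a$ the three states loop, with weights $0,+1,-1$ respectively. On $\#$, state $b$ moves to $b$ or $h$ with weight 0, state $t$ loops with weight 0, and state $h$ moves to $t$ with weight $\beta$.

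Let $g$ be the gap between $t$ and $b$, in the units of the current position. In these units the value of the word is $\min(0,g)$. Reading a block $a^n\#$ changes $g$ to
$$2\min(g-n,\;n+\beta).$$

If $\beta=0$, the gap never grows, and once it is negative, $t$ is optimal forever. The automaton is then determinizable. If $\beta=2$, the choice $n=g/2-1$ raises the gap to $g+2$. A deterministic automaton must know how many $a$'s will make the gap negative, so none is equivalent.

Our first reduction makes $\beta$ depend on whether the block describes a correct computation. ∎

We do not resolve the case of a single non-integral factor. As noted in [5], it is tied to open questions in number theory [11]. Pairs of independent factors, such as $\{2,3\}$, also remain open.

*Related Work.* Discounting that depends on the letter appears in Droste and Rahonis [12]. Boker and Hefetz [8] studied automata with several factors, all greater than 1. They showed that complete integral automata are determinizable when the factor depends only on the input read so far. They also proved that comparison is undecidable when the factor depends on the run [9]. Undecidable comparison does not by itself imply undecidable determinization, as min-plus automata show [1, 16].

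For min-plus automata, the polynomially ambiguous case was solved earlier by Kirsten and Lombardy [15], and an explicit complexity bound for the general case is given in [2]. Minimizing the number of registers is undecidable [3].

Almagor and Yeshurun [6] introduced four notions of determinization for one-counter nets and proved three of them undecidable. They left Uniform-Det open and pointed out its resemblance to min-plus determinization.

We use several known ideas. Checking counter machines by weighted runs follows [4]. A budget that grows only after an error-free simulation is the idea behind the undecidability of boundedness for reset and lossy machines [13, 17]. Encoding strings as base-$N$ numbers is classical. The backward simulation of a counter machine by a one-counter net follows [14], and lossy machines are also used in [6].

The new ingredient in the first result is a falling run that limits the length of each simulation and is replenished by discounting. In the third, it is that a bounded machine lets a single deterministic net serve all initial values.

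## 2 Preliminaries

A *nondeterministic discounted-sum automaton with multiple factors* (NMDA) is a tuple $\mathcal A=(\Sigma,Q,\mathrm{init},\delta)$. Here $\mathrm{init}:Q\to\mathbb Q\cup\{\infty\}$ gives the initial weights, and $\delta$ is a finite set of transitions $(p,\sigma,c,\mu,q)$, each with a rational *weight* $c$ and a rational *factor* $\mu\ge1$.

A run that starts in a state $p$ of finite initial weight, and has weights $c_1,\dots,c_n$ and factors $\mu_1,\dots,\mu_n$, has weight
$$\mathrm{init}(p)+\sum_{i=1}^n\frac{c_i}{\mu_1\cdots\mu_{i-1}}.$$
The value $\mathcal A(w)$ is the least weight of a run on $w$.

All our automata are *complete*: every state accepts and has a transition on every letter. Initial weights are only a convenience. The least one will always be 0, so they can be removed by adding one state.

The automaton is *letter-oriented* if all transitions on a letter $\sigma$ have the same factor $\lambda_\sigma$. It is *deterministic* (a DMDA) if it has one state of finite initial weight and at most one transition per state and letter. It is *determinizable* if some DMDA computes the same function.

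Whenever we prove that no equivalent DMDA exists, the proof also excludes DMDAs with real weights, arbitrary positive real factors, non-accepting states and final weights. Our results therefore do not depend on these details of the definition.

A *two-counter machine* has lines numbered from 0. Each line increments a counter and jumps, or tests a counter for zero and branches (decrementing it if it is positive), or halts. The machine starts at line 0 with both counters zero, and we assume that line 0 does not halt. Halting is undecidable [18].

## 3 Gaps and Residuals

This section gives one tool for building deterministic automata and one for excluding them.

Let $\mathcal A$ be letter-oriented, and let $P(w)$ be the product of the factors of the letters of $w$. Let $x_q(w)$ be $P(w)$ times the least weight of a run on $w$ that ends in $q$. We call the vector $x(w)$ the *configuration* of $w$. Differences between its entries are the normalized gaps of [5, 10]. We have $x(\epsilon)=\mathrm{init}$ and
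$$x_q(w\sigma)=\lambda_\sigma\cdot\min\{x_p(w)+c:(p,\sigma,c,\lambda_\sigma,q)\in\delta\}.\tag{1}$$
In particular, $x(w)$ and $\sigma$ determine $x(w\sigma)$.

The *residual* of $f:\Sigma^*\to\mathbb R$ after $u$ is the function $v\mapsto f(uv)$. Two functions $f_1,f_2$ are *similar* if $f_1=c+s\cdot f_2$ for some reals $c$ and $s>0$.

**Lemma 1.** *If a DMDA with $n$ states computes $f:\Sigma^*\to\mathbb R$, then $f$ has at most $n$ residuals up to similarity.*

*Proof.* Suppose the run on $u$ ends in $q$, has weight $c$, and has factors with product $1/s$. Then $f(uv)=c+s\cdot f_q(v)$, where $f_q$ is the function computed from $q$. ∎

## 4 Determinizability with One Discounting Letter is Undecidable – Proof Overview

Given a two-counter machine $M$, we build an automaton that is determinizable exactly when $M$ halts. The discounting letter $\#$ divides a word into *rounds*, and each round is meant to describe a prefix of the computation of $M$.

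The difficulty is that determinizability concerns all words. The runs that check a round drift arbitrarily far apart when the round is long. Such gaps must be harmless if $M$ halts, even on words that have nothing to do with its computation.

We handle this with a *timer*, a state whose weight falls throughout a round. Its height above a zero-weight run is the *budget*. If the round is too long, the budget becomes negative and the timer is optimal from then on. The checking runs therefore matter only while their gaps are bounded in terms of the budget.

At the end of a round, discounting multiplies the remaining budget by $\lambda$, and the checking runs cap the result. Section 5 balances the weights so that an incorrect round cannot increase the budget, while a correct round of the right length does. Section 6 shows that the budget is bounded if $M$ halts, and takes infinitely many distinguishable values otherwise. Section 7 draws the conclusions.

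Sections 8 and 9 treat the other two models and are independent of Sections 5–7.

## 5 From Counter Machines to Budgets

Fix an integer $\lambda\ge2$ and a two-counter machine $M$.

### 5.1 Computations as Sequences of Rules

We represent counter values $c_1,c_2$ and line number $\ell$ by the vector
$$2\cdot(c_1,c_2,\ell,-c_1,-c_2,-\ell)\in\mathbb Z^6.$$
The initial vector is 0.

Each increment line gives one *rule*, and each test line gives two, one per branch. A rule $r$ has an *effect* $e_r\in(2\mathbb Z)^6$, which is the change it makes to the vector. It also has *guards* $(j,\gamma)$, each requiring coordinate $j$ to be at least $\gamma$:

- every rule of line $\ell$ has the guards $(3,2\ell)$ and $(6,-2\ell)$;
- the zero branch of a test of $c_i$ also has the guard $(3+i,0)$;
- the positive branch of a test of $c_i$ also has the guard $(i,2)$.

A sequence $r_1\cdots r_n$ is *legal* if, for every $i$, the guards of $r_i$ hold at $e_{r_1}+\dots+e_{r_{i-1}}$. By induction, the legal sequences are exactly the prefixes of the computation of $M$. Thus $M$ halts if and only if their lengths are bounded. All the numbers involved are even, so a guard that fails does so by at least 2.

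Let $L\ge1$ be an integer bounding the absolute values of all effect entries and guard thresholds.

### 5.2 The Automaton

The alphabet of $\mathcal A_M$ consists of $\#$, with factor $\lambda$, and the pairs $(r,k)$, with factor 1. Here $r$ is a rule and $k$ is an integer *duration* with $L\le k<2L$.

The states are $b$, $t$, $h$ and $1,\dots,6$. The initial weight of $t$ is $\lambda(L+1)$, and all other initial weights are 0. The table lists the transitions, with their weights in brackets.

| State | On $(r,k)$ | On $\#$ |
|---|---|---|
| $b$ | $b\ [0]$ | each of $b,h,1,\dots,6\ [0]$ |
| $t$ | $t\ [-(\lambda-1)k]$ | $t\ [0]$ |
| $h$ | $h\ [k]$ | $t\ [2]$ |
| $j\in\{1,\dots,6\}$ | $j\ [k+e_r(j)]$, and $h\ [k-\gamma]$ for each guard $(j,\gamma)$ of $r$ | $b\ [0]$ |

The automaton is complete and letter-oriented, and its weights are integers. No transition leads from $t$ to another state. Since $k\ge L$, the only negative weights are on the loops of $t$. Hence $x_b(w)=0$ and $x_q(w)\ge0$ for all $q\ne t$.

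Define the *budget* of $w$ as $g(w)=x_t(w)$. Then
$$\mathcal A_M(w)=\frac{\min(0,g(w))}{P(w)}.\tag{2}$$

A word is *fresh* if it is empty or ends with $\#$. On $\#$, the states $h,1,\dots,6$ are entered only from $b$. So $x_q(u)=0$ whenever $u$ is fresh and $q\ne t$.

### 5.3 The Effect of One Round

**Lemma 2.** *Let $u$ be fresh, let $v=(r_1,k_1)\cdots(r_n,k_n)$, and put $T=k_1+\dots+k_n$. Then:*

1. *$g(uv)=g(u)-(\lambda-1)T$, and $0\le x_q(uv)\le 2T$ for all $q\neq t$.*
2. *There is an integer $E$, equal to $0$ if $r_1\cdots r_n$ is legal and at most $-2$ otherwise, such that*
$$g(uv\#)=\lambda\cdot\min\bigl(g(u)-(\lambda-1)T,\;\;T+E+2\bigr).$$

*Proof.* All letters of $v$ have factor 1, and on them the states $b,t,1,\dots,6$ are entered only through their own loops. This gives the formula for $g(uv)$. It also gives
$$x_j(uv)=T+\sum_i e_{r_i}(j)\le 2T.$$

A run on $v$ that ends in $h$ has one of two forms. It may stay in $h$, with weight $T$. Or it may move from $j$ to $h$ at some step $i$ through a guard $(j,\gamma)$ of $r_i$, with weight
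$$T+\Bigl(\sum_{i'<i}e_{r_{i'}}(j)-\gamma\Bigr).$$
The bracket is nonnegative if that guard holds, and at most $-2$ if it fails. Hence $x_h(uv)=T+E$ with $E$ as claimed. This completes item 1.

On $\#$, the state $t$ is entered from $t$ with weight 0 and from $h$ with weight 2. Item 2 now follows from (1). ∎

## 6 Halting is Equivalent to Determinizability

### 6.1 Halting Implies Determinizability

**Lemma 3.** *If all legal sequences have length at most $N$, then every word has budget at most $G=\lambda(2LN+L+2)$.*

*Proof.* The budget decreases within a round, so it suffices to consider fresh words. The empty word has budget $\lambda(L+1)\le G$. Suppose that $g(u)\le G$, and let $v,T,E$ be as in Lemma 2.

If the rules of $v$ form a legal sequence, then $T\le 2LN$. Hence $g(uv\#)\le\lambda(T+2)\le G$.

Otherwise $T+E+2\le T$. Using $\lambda\min(y,z)\le y+(\lambda-1)z$, we obtain
$$g(uv\#)\le g(u)-(\lambda-1)T+(\lambda-1)T=g(u)\le G.\qquad∎$$

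**Lemma 4.** *If $M$ halts, then $\mathcal A_M$ is equivalent to a complete letter-oriented DMDA with the same factors.*

*Proof.* Call a word *open* if its budget is nonnegative, and *closed* otherwise.

Write an open word as $uv$, where $u$ is fresh and $v$ contains no $\#$. Lemmas 2 and 3 give $(\lambda-1)T\le g(u)\le G$. So all entries of $x(uv)$ are integers in $[0,2G]$, and open words have only finitely many configurations.

Now let $w$ be closed, and let $c_\sigma\le0$ be the weight of the loop of $t$ on $\sigma$. Since $x_h(w)+2>0>g(w)$, equation (1) gives
$$g(w\sigma)=\lambda_\sigma(g(w)+c_\sigma)<0.$$
Thus $w\sigma$ is closed, and by (2),
$$\mathcal A_M(w\sigma)=\mathcal A_M(w)+c_\sigma/P(w).\tag{3}$$

The states of the DMDA are the configurations of open words, together with a copy of $t$ and its loops. It starts in $x(\epsilon)$ with weight 0. From a configuration $x$, on a letter $\sigma$, let $x'$ be the successor given by (1).

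- If $x'_t\ge0$, the DMDA moves to $x'$ with weight 0.
- Otherwise it moves to $t$ with weight $x'_t/\lambda_\sigma$.

By (2), its value is correct on open words and on the first closed prefix of any word. By (3), it remains correct afterwards. ∎

### 6.2 Long Computations Imply Many States

**Lemma 5.** *If there is a legal sequence of length $n$, then every DMDA equivalent to $\mathcal A_M$ has more than $n$ states.*

*Proof.* We first construct, for every integer $T$ with $L\le T\le(n+1)L$, a fresh word $u_T$ with $g(u_T)=\lambda(T+1)$. Start with $u_L=\epsilon$.

Given $u_T$ with $T<(n+1)L$, let $m=\lfloor T/L\rfloor$, so that $1\le m\le n$. Take a legal sequence of length $m$. Give its last rule the duration $L+(T-mL)$ and the other rules the duration $L$. The resulting word $v$ has total duration $T$. By Lemma 2,
$$g(u_Tv\#)=\lambda\min(T+\lambda,\;T+2)=\lambda(T+2).$$
So we may take $u_{T+1}=u_Tv\#$.

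Now fix a letter $\sigma=(r,L)$. By (2) and Lemma 2,
$$\mathcal A_M(u_T\sigma^i)=\mathcal A_M(u_T)\quad\Longleftrightarrow\quad i\le\frac{\lambda(T+1)}{(\lambda-1)L}.$$
The set of $i$ with this property depends only on the similarity class of the residual after $u_T$. When $T$ increases by $L$, the bound on the right increases by $\lambda/(\lambda-1)>1$.

Hence $T=L,2L,\dots,(n+1)L$ give $n+1$ pairwise dissimilar residuals, and Lemma 1 applies. ∎

## 7 Determinizability with One Discounting Letter is Undecidable

By Lemmas 4 and 5, $\mathcal A_M$ is determinizable if and only if $M$ halts. Since $\mathcal A_M$ is computable from $M$, we obtain our first main result.

**Theorem 6.** *Fix an integer $\lambda\ge2$. Determinizability is undecidable for complete letter-oriented NMDAs with nine states and integer weights, in which one letter has factor $\lambda$ and all other letters have factor $1$. This holds whether or not the deterministic automaton must use the same factors.*

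**Corollary 7.** *Let $\Lambda$ be a nonempty finite set of positive integers. Consider the problem of whether a complete letter-oriented NMDA with factors in $\Lambda$ has an equivalent DMDA with the same factor on each letter. This problem is decidable if and only if $\Lambda=\{1\}$ or $1\notin\Lambda$.*

*Proof.* For $\Lambda=\{1\}$ this is min-plus determinization, which is decidable [1]. For $1\notin\Lambda$ the answer is always positive [8]. Theorem 6 covers all other sets. ∎

**Remark 8 (Size and ambiguity).** If $M$ halts after $N$ steps, then $\mathcal A_M$ is determinizable but needs more than $N$ states. So no computable function of the size of the input bounds the size of the smallest equivalent DMDA.

Undecidability also holds for linearly ambiguous automata. Redirect the $\#$-transitions of $1,\dots,6$ to a new sink whose loops have weight 0. This preserves the function, because a run that returned to $b$ was no better than one that stayed there. Up to a bounded number of choices, a run is now determined by the position at which it enters $h$ or the sink. Thus a word of length $n$ has $O(n)$ runs.

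## 8 Determinizability with Factors $\lambda$ and $\lambda^2$ is Undecidable

We turn to the model of [8], where all factors exceed 1 but may depend on the run. Fix a rational $\lambda>1$. The idea is that the gap between two differently discounted runs can store a queue.

A *queue machine* has finitely many states, an alphabet $\Gamma=\{1,\dots,m\}$, an initial state, an initial symbol $\gamma_0$, and a partial transition function $\tau$. In state $s$ it removes the front symbol $\gamma$ of its queue. If $\tau(s,\gamma)=(s',\gamma',\gamma'')$, it appends $\gamma'\gamma''$ and enters $s'$. If $\tau(s,\gamma)$ is undefined, it halts. Numbering all symbols in order, step $k\ge0$ removes $\gamma_k$ and appends $\gamma_{2k+1}\gamma_{2k+2}$.

Halting is undecidable for these machines. Indeed, the standard simulation of a Turing machine by a queue needs to append at most two symbols per step. Shorter outputs are padded with a blank, and a blank at the front is replaced by two blanks without a change of state.

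Choose $e\geq 1$ such that $N=\lambda^{2e}>2m+5$. We build two complete DMDAs over $\Gamma\cup(\{+,-\}\times\{0,1\})$:

- the *reader* $\mathcal R$, with all factors $\lambda$ and initial weight 0;
- the *writer* $\mathcal W$, with all factors $\lambda^2$ and initial weight $\gamma_0$.

Both keep a state $s$ of the machine and split the input into blocks of $2e$ letters, numbered from 0. They ignore all but the first letter of a block, giving the other letters weight 0. The first letter acts as follows, where the sink has loops of weight 0.

| First letter | Weight in $\mathcal R$ | Weight in $\mathcal W$ | Next state |
|---|---|---|---|
| $\gamma$ with $\tau(s,\gamma)=(s',\gamma',\gamma'')$ | $\gamma$ | $\gamma'/N+\gamma''/N^2$ | $s'$ |
| $\gamma$ with $\tau(s,\gamma)$ undefined | $0$ | $0$ | sink |
| $(\pm,i)$ | $\pm(m+2)+i$ | $i$ | sink |

The weight of block $k$ is multiplied by $N^{-k}$ in $\mathcal R$ and by $N^{-2k}$ in $\mathcal W$. Let $\mathcal A$ be the disjoint union of the two automata, which computes $\min(\mathcal R,\mathcal W)$.

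Block $k$ is *honest* if the machine performs step $k$ without halting and the block starts with $\gamma_k$. If $u$ consists of $k$ honest blocks, then
$$N^k\bigl(\mathcal W(u)-\mathcal R(u)\bigr)=\sum_{i=k}^{2k}\gamma_iN^{k-i}\in[1,\,m+1).\tag{4}$$

**Lemma 9.** *Let $u$ consist of $k$ honest blocks, and suppose that the letter $\sigma$ does not start an honest block $k$. Then $\mathcal W-\mathcal R$ has the same sign on all words $u\sigma v$.*

*Proof.* If $\sigma$ leads to the sink, neither value changes after $u\sigma$. Otherwise $\sigma\in\Gamma$ and $\sigma\ne\gamma_k$. By (4),
$$N^k\bigl(\mathcal W(u\sigma v)-\mathcal R(u\sigma v)\bigr)=\gamma_k-\sigma+\sum_{i>k}(y_i-z_i)N^{k-i}.$$
Here $y_i$ collects the writer's contributions at scale $N^{-i}$: at most one queue symbol, and at most one weight from the last row of the table. So $0\le y_i\le m+1$. The number $z_i$ is the reader's weight in block $i$, so $|z_i|\le m+3$.

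The sum therefore has absolute value at most $(2m+4)/(N-1)<1$. The sign is that of $\gamma_k-\sigma$. ∎

**Theorem 10.** *Fix a rational $\lambda>1$. Given a complete deterministic automaton with the single factor $\lambda$ and one with the single factor $\lambda^2$, it is undecidable whether their minimum is determinizable. In particular, determinizability is undecidable for complete NMDAs with factors in $\{2,4\}$.*

*Proof.* Suppose that the machine halts after $K$ steps, and let $n=2e(K+1)$. Every word of length $n$ contains a block that is not honest. By Lemma 9, one of $\mathcal R,\mathcal W$ is minimal on that word and on all its extensions.

We build a DMDA from the tree of words of length at most $n$. The edge from $u$ to $u\sigma$ has factor $\lambda$ and weight $\lambda^{|u|}(\mathcal A(u\sigma)-\mathcal A(u))$. Since $\mathcal A(\epsilon)=0$, this gives the correct value on every word in the tree. From each leaf, the DMDA continues as the minimal automaton does. If that is $\mathcal W$, its weights are multiplied by $\lambda^{-n}$ to account for the different discount so far. The result is equivalent to $\mathcal A$.

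Now suppose that the machine does not halt. Let $u_k$ consist of $k$ honest blocks, and let $f_k$ be the residual of $\mathcal A$ after $u_k$. By (4), the writer is minimal after a further letter $(+,i)$, and the reader is minimal after $(-,i)$. Hence
$$\frac{f_k((+,1))-f_k((+,0))}{f_k((-,1))-f_k((-,0))}=\frac{N^{-2k}}{N^{-k}}=N^{-k}.$$
This quotient is invariant under similarity, so the $f_k$ are pairwise dissimilar. By Lemma 1, $\mathcal A$ is not determinizable. ∎

## 9 Uniform Determinization of One-Counter Nets is Undecidable

A *one-counter net* (OCN) $\mathcal N$ is a finite automaton with one initial state whose transitions carry integer effects. It accepts a word from the initial value $c\in\mathbb N$ if some accepting run keeps the counter nonnegative throughout. We write $L(\mathcal N,c)$ for the resulting language, which can only grow with $c$.

The net is *deterministic* (a DOCN) if it has at most one transition per state and letter. It is *uniformly determinizable* [6] if there is a DOCN $\mathcal D$ with $L(\mathcal D,c)=L(\mathcal N,c)$ for all $c\in\mathbb N$.

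A *reset machine* has finitely many control states and counters $1,\dots,d$. Each rule has a source state and a target state. It increments a counter, decrements a positive counter, or resets a counter to 0. The machine starts in a state $s_0$ with all counters 0. We use the following published result.

> It is undecidable whether a reset machine is *bounded*, that is, has finitely many reachable configurations [13, 17].

### 9.1 The Net

Given a reset machine $V$, we first form a machine $V'$. It has two copies $(j,\alpha)$ and $(j,\beta)$ of each counter $j$, and every rule of $V$ acts on both copies. It also has a new state $s_f$, reached from each old state by a rule with no effect. At $s_f$ it has loops $\alpha_j$ and $\beta_j$, which decrement $(j,\alpha)$ and $(j,\beta)$ respectively. Clearly $V'$ is bounded if and only if $V$ is.

The net $\mathcal N$ reads executions of $V'$ backwards. Its letters are the rules of $V'$ and an end marker $\dashv$. Its states are the control states of $V'$, the counters $\kappa$ of $V'$, and a state $\top$. All states are accepting, and $s_f$ is initial. Effects are 0 unless specified.

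- On a rule $\rho$, a control state $s$ moves to the source of $\rho$ if $s$ is the target of $\rho$, and to $\top$ otherwise. It may also move to any counter $\kappa$ that $\rho$ decrements.
- On a rule $\rho$, a state $\kappa$ moves to $\top$ if $\rho$ resets $\kappa$. Otherwise it loops, with effect $+1$ if $\rho$ decrements $\kappa$, effect $-1$ if $\rho$ increments $\kappa$, and effect 0 otherwise.
- On $\dashv$, every state except $s_0$ moves to $\top$, and $s_0$ has no transition.
- The state $\top$ loops on all letters.

Fix an initial value $c$. The *summary* of a word without $\dashv$ is $\top$ if some run on it reaches $\top$. Otherwise it is the pair $(s,m)$ defined as follows. The state $s$ is the unique control state reached. The entry $m(\kappa)$ is one more than the largest counter value of a run ending in $\kappa$, or 0 if there is no such run.

The empty word has summary $(s_f,0)$. A rule $\rho$ turns $(s,m)$ into $\top$ if its target is not $s$, or if it resets some $\kappa$ with $m(\kappa)>0$. Otherwise it replaces $s$ by its source and updates $m$ by
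$$m(\kappa)\mapsto\begin{cases}\max(m(\kappa),c)+1&\text{if $\rho$ decrements $\kappa$,}\\ \max(m(\kappa)-1,0)&\text{if $\rho$ increments $\kappa$,}\\ m(\kappa)&\text{otherwise.}\end{cases}\tag{5}$$

A word is rejected exactly when it contains $\dashv$ and its prefix before the first $\dashv$ has summary $(s_0,0)$.

**Lemma 11.** *Let $v$ be a sequence of rules. If $v$ leads from the summary $(s,m)$ to $(s_0,0)$, then the reverse of $v$ is an execution of $V'$ from $(s_0,0)$ to some $(s,m')$ with $m'\ge m$. For $c=0$ the converse also holds.*

*Proof.* We use induction on $|v|$. Both claims are immediate for the empty sequence, so let $v=\rho v'$.

Suppose that $\rho$ leads from $(s,m)$ to $(s_1,m_1)$, and that the reverse of $v'$ reaches $(s_1,n)$ with $n\ge m_1$. Consider each counter $\kappa$ on which $\rho$ acts.

- If $\rho$ decrements $\kappa$, then $n(\kappa)\ge m(\kappa)+1$.
- If $\rho$ increments $\kappa$, then $n(\kappa)+1\ge m(\kappa)$.
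- If $\rho$ resets $\kappa$, then $m(\kappa)=0$.

So $\rho$ can be executed from $(s_1,n)$, and the resulting counters are at least $m$.

Conversely, let $c=0$, and suppose that the execution ends with a step $\rho$ from $(s_1,n)$ to $(s,m')$, where $m'\ge m$. If $\rho$ resets $\kappa$, then $m(\kappa)\le m'(\kappa)=0$. So the next summary is not $\top$. By (5) it is $(s_1,m_1)$ with $m_1\le n$, and the induction hypothesis applies to $v'$. ∎

### 9.2 Boundedness is Equivalent to Uniform Determinizability

**Theorem 12.** *Uniform determinizability is undecidable, already for OCNs with effects in $\{-1,0,1\}$ in which all states are accepting.*

*Proof.* We show that $\mathcal N$ is uniformly determinizable if and only if $V$ is bounded.

Suppose that the counters of $V'$ never exceed $B$. By Lemma 11, a summary with an entry above $B$ cannot lead to $(s_0,0)$, so we may identify it with $\top$. For each $c$, the remaining summaries form a finite deterministic automaton $F_c$.

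When $c\ge B$, every decrementing rule produces an entry above $B$, and the other updates in (5) do not involve $c$. Thus $F_c=F_B$, and $L(\mathcal N,c)=L(\mathcal N,B)$, for all $c\ge B$.

Let $\mathcal D$ run $F_0,\dots,F_B$ in parallel, with effects 0 and all states accepting. On the first $\dashv$, let $c^*$ be the least index such that $F_{c^*}$ is not in $(s_0,0)$. Then $\mathcal D$ subtracts $c^*$ from its counter and enters a sink that accepts everything. If there is no such index, it has no transition. Since $L(\mathcal N,c)$ grows with $c$ and is constant from $B$ on, we get $L(\mathcal D,c)=L(\mathcal N,c)$ for every $c$.

Now suppose that counter $j$ of $V$ is unbounded. It rises in steps of one, so it takes every natural value. Let $c=0$, and consider the words $\alpha_j^x\beta_j^y$. Such a word has summary $(s_f,m)$, where $m(j,\alpha)=x$, $m(j,\beta)=y$, and all other entries are 0.

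We claim that any two of these words are distinguished by a suffix. Take $(x,y)\neq(x',y')$, and assume by symmetry that $x<x'$. Let $\pi$ be an execution of $V$ that ends with counter $j$ equal to $x+y$, followed by the rule into $s_f$. Use the suffix consisting of $\alpha_j^y$, the reverse of $\pi$, and $\dashv$. By Lemma 11:

- after $\alpha_j^x\beta_j^y$ the word is rejected, since $(x+y,\,y)\le(x+y,\,x+y)$;
- after $\alpha_j^{x'}\beta_j^{y'}$ it is accepted, since $x'+y>x+y$.

So there are $(n+1)^2$ pairwise distinguishable words of length at most $2n$. A DOCN with $k$ states and effects of absolute value at most $W$, started from 0, reaches at most $k(2nW+1)$ configurations on such words, or has no run. For large $n$ this is too few. Hence no DOCN accepts $L(\mathcal N,0)$ from the initial value 0. ∎
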